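\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm,right=27mm,bottom=30mm,left=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inndiag}{\mathrm{Inndiag}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSigL}{\mathrm{P\Sigma L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\SSS}{\mathrm{S}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\hG}{\widehat{G}}

\begin{document}
\title[Characters vanishing on few classes]{Characters of Finite Groups Vanishing on Few Conjugacy Classes}
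\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k$ we classify, up to finitely many exceptions, the finite groups with a faithful primitive irreducible character that vanishes on exactly $k$ conjugacy classes. The characters are extensions of the Steinberg character of $\PSL_2(q)$, of a Suzuki group or of a small Ree group. For groups with a large non-abelian composition factor we reach the same conclusion modulo the kernel, assuming neither primitivity nor faithfulness.
\end{abstract}

\maketitle

\section{Introduction}

For an irreducible character $\chi$ of a finite group $G$, let $\nu(\chi)$ be the number of conjugacy classes of $G$ on which $\chi$ vanishes. Burnside proved that $\nu(\chi)\geq1$ when $\chi$ is non-linear. The case of equality has been studied in \cite{Zhm79,DB07,Qia07,BTV15}, and Madanha \cite{Mad19,Mad20} obtained a classification when $G$ is non-solvable and $\chi$ is faithful and primitive. Larger values of $\nu$ were considered by Moret\'o and Sangroniz \cite{MS04}, under a hypothesis on all the irreducible characters of $G$. Here we allow any number of classes and make a hypothesis on one character only.

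\begin{problem}\label{problem}
Given a positive integer $k$, describe the finite groups that have a non-linear irreducible character $\chi$ with $\nu(\chi)\leq k$.
\end{problem}

We start with a quasisimple group $M$. Let $S=M/Z(M)$, and for $\chi\in\Irr(M)$ let $\nu^*(\chi)$ be the number of $\Aut(S)$-orbits on $S$ that contain the image of a zero of $\chi$. We write $\kk(X)$ for the number of conjugacy classes of a group $X$, and $\St$ for the Steinberg character. Let $\mathcal{S}$ be the family of simple groups
\[
\PSL_2(q),\qquad {}^2\mathrm{B}_2(q),\qquad {}^2\mathrm{G}_2(q)\qquad (q>11).
\]

\begin{theorem}\label{quasisimple}
Let $M$ be quasisimple, let $S=M/Z(M)$ and let $1\neq\chi\in\Irr(M)$. The following hold as $|S|\to\infty$, uniformly in $\chi$.
\begin{itemize}
\item[(1)] If $S=\A_n$, then $\nu^*(\chi)\geq\exp(cn^{1/3})$ for an absolute constant $c>0$.
\item[(2)] If $S$ is of Lie type and $\chi\neq\St$, then $\nu^*(\chi)\geq\kk(S)^{1-o(1)}$.
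\item[(3)] If $S$ is of Lie type, $S\notin\mathcal{S}$ and $\chi=\St$, then $\nu^*(\chi)\to\infty$.
\end{itemize}
\end{theorem}

The exponent in (2) is best possible, because $\nu^*(\chi)\leq\kk(S)$. One of the three conditions in \cite[Problem 1]{Mad20} is that $\chi$ vanishes on at most $|\Out(S)|$ classes. By Theorem \ref{quasisimple}, this condition alone leaves only finitely many non-linear characters other than Steinberg characters.

We call $(G,\chi)$ a \emph{Steinberg pair with socle $S$} if $S\in\mathcal{S}$ is a normal subgroup of $G$, $C_G(S)=Z(G)$, and $\chi$ is a faithful character of $G$ with $\chi_S=\St$. Our main result is the following.

\begin{theorem}\label{main}
For every positive integer $k$ there is a number $f(k)$ with the following property. Let $G$ be a finite group, let $\chi\in\Irr(G)$ be non-linear with $\nu(\chi)\leq k$, and let $K=\ker\chi$. Suppose that
\begin{itemize}
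\item[(a)] $\chi$ is primitive and $|G:K|>f(k)$; or
\item[(b)] $G$ has a non-abelian composition factor of order greater than $f(k)$.
\end{itemize}
Then $(G/K,\chi)$ is a Steinberg pair, its socle has index at most $2k$ in $G/K$, and every non-abelian composition factor of $K$ has order at most $f(k)$.
\end{theorem}

Solvable groups are allowed in (a), and $\chi$ is neither primitive nor faithful by assumption in (b). For the converse we count the zeros of a Steinberg pair exactly.

\begin{theorem}\label{count}
Let $(G,\chi)$ be a Steinberg pair with socle $S$. Then $\chi$ is primitive and $\nu(\chi)=\gamma(G)\,|G:S|$, where
\[
\gamma(G)=\begin{cases}
1/2 & \text{if $S=\PSL_2(q)$, $q$ is odd and $G/Z(G)\not\leq\PSigL_2(q)$,}\\
1 & \text{if $S=\PSL_2(q)$ and $q$ is even,}\\
2 & \text{if $S=\PSL_2(q)$, $q$ is odd and $G/Z(G)\leq\PSigL_2(q)$,}\\
3 & \text{if $S={}^2\mathrm{B}_2(q)$,}\\
8 & \text{if $S={}^2\mathrm{G}_2(q)$.}
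\end{cases}
\]
\end{theorem}

Together, the two theorems give a classification for each $k$.

\begin{corollary}\label{classification}
Let $k$ be a positive integer. With finitely many exceptions, a finite group $G$ has a faithful primitive irreducible character vanishing on exactly $k$ conjugacy classes if and only if it has a normal subgroup $S\in\mathcal{S}$ such that $C_G(S)=Z(G)$ is cyclic, $G/S$ is abelian and $\gamma(G)\,|G:S|=k$.
\end{corollary}

For $k=1$ we obtain the groups $\PGL_2(q)$ and, when $q$ is an odd square, the sharply $3$-transitive Zassenhaus groups $M(q)$. Of the latter only $M(9)$ appears in \cite[Theorem 1.2]{Mad20}, and the others should be added to that list. This can also be seen directly. A point stabiliser in $M(q)$ is sharply $2$-transitive, so the elements of $M(q)$ with exactly one fixed point form a single class, and these are the zeros of the deleted permutation character.

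Dixon and Rahnamai Barghi \cite{DB07} asked whether a group with $\nu(\chi)=1$ can have two non-abelian composition factors. Also, \cite[Theorem 1.5]{Mad20} extends Burnside's theorem by showing that a primitive character whose degree has two prime divisors vanishes on two classes, unless ${}^2\mathrm{B}_2(8)$ is a composition factor. Theorem \ref{main} gives results of both kinds for every $k$.

\begin{corollary}\label{burnside}
Let $G$ be a finite group and let $\chi\in\Irr(G)$ be non-linear with $\nu(\chi)\leq k$.
\begin{itemize}
\item[(1)] At most one non-abelian composition factor of $G$ has order greater than $f(k)$, and such a factor belongs to $\mathcal{S}$.
\item[(2)] If $\chi$ is primitive, then $\chi(1)$ is a prime power or $\chi(1)^2\leq f(k)$.
\end{itemize}
\end{corollary}

Primitivity cannot be dropped from Theorem \ref{main}(a), since a dihedral group of twice odd order has a faithful character with $\nu(\chi)=1$. Nor can the \emph{number} of non-abelian composition factors be bounded. For a prime $p$, the inflation of $\St$ to $\A_5\wr\PGL_2(p)$, with the action on $p+1$ points, vanishes on exactly $25$ classes.

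Two parts of Problem \ref{problem} are not settled here. We do not determine the finitely many exceptions, so the small groups in \cite[Theorem 1.2]{Mad20} are not recovered. We also do not classify the imprimitive characters of groups whose non-abelian composition factors are all small. The proofs depend on the classification of finite simple groups, but not on computer calculations.

\section{Preliminaries}

Throughout, \emph{bounded} means bounded above by a function of $k$, and \emph{large} means greater than a suitable function of $k$. The letter $c$ denotes positive absolute constants. We use the Clifford theory of \cite[Chapter 6]{Isa06} freely, as well as Landau's theorem that $|X|$ is bounded in terms of $\kk(X)$.

\begin{lemma}[{\cite{Gal70}}]\label{gallagher}
Let $N\trianglelefteq G$ and let $\theta\in\Irr(N)$ be $G$-invariant. Then $|\Irr(G|\theta)|\leq\kk(G/N)$. If $N$ is central and $\theta$ is faithful, then $|\Irr(G|\theta)|$ is the number of classes of elements $gN\in G/N$ such that $g$ is not conjugate to $gz$ for any $1\neq z\in N$.
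\end{lemma}

\begin{theorem}[{\cite[Theorem A]{Har92}}]\label{hartley}
If a finite group has an element with centraliser of order at most $m$, then it has a solvable normal subgroup whose index is bounded in terms of $m$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{BTV15}}]\label{btv}
The number of conjugacy classes of derangements in an almost simple primitive permutation group $X$ tends to infinity with $|X|$.
\end{theorem}

Let $S$ be a simple group of Lie type, defined by a simple algebraic group of rank $r$ and a Steinberg endomorphism $F$. In this section and the next, $q$ is the absolute value of the eigenvalues of $F$ on the character group of an $F$-stable maximal torus. Thus the field has size $q^2$ for Suzuki and Ree groups. We have $|\Out(S)|=q^{o(r)}$ as $|S|\to\infty$. The quotient $\Aut(S)/\Inndiag(S)$ has an abelian subgroup of index at most $2$, and its derived subgroup has order at most $3$ \cite[Theorem 2.5.12]{GLS98}. For alternating groups we put $\Inndiag(S)=S$. By \cite[Corollary 1.2 and Theorem 1.4]{FG12},
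\begin{equation}\label{FG}
\kk(S)=O(q^r),\qquad |C_{\Inndiag(S)}(x)|\geq cq^r/r^2\quad\text{for all }x\in\Inndiag(S).
\end{equation}

Part (b) of the next lemma is a special case of a result of Guralnick and Navarro \cite{GN16}.

\begin{lemma}\label{cosets}
Let $S$ be a large non-abelian simple group.
\begin{itemize}
\item[(a)] Every coset of $S$ in $\Inndiag(S)$ meets more than $k+1$ classes of $\Aut(S)$.
\item[(b)] Every coset of $S$ in $\Aut(S)$ meets at least two classes of $\Aut(S)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is clear for alternating groups. For groups of Lie type, \eqref{FG} shows that the number of classes is at least $cq^r/(r^2|\Out(S)|)$, which tends to infinity.

For (b), note that some non-trivial irreducible character of $S$ extends to a character $\theta$ of $\Aut(S)$. We may take $\St$ by \cite{Fei93}, or the character of degree $n-1$ of $\A_n$. On each coset of $S$ the mean of $\theta$ is $0$, while the mean of $|\theta|^2$ is $1$ by \cite[Lemma 8.14]{Isa06}. So $\theta$ is not constant on any coset.
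\end{proof}

We finish this section with two results on groups with few orbits on a vector space.

\begin{lemma}\label{linear}
Let $V$ be a finite vector space over $\mathbb{F}_p$ and let $H\leq\GL(V)$ be irreducible. Suppose that $H$ has at most $k$ orbits on $V\setminus\{0\}$, and that the stabilisers of non-zero vectors have bounded order. If $|V|$ is large, then $H$ is metacyclic and preserves no non-degenerate bilinear form on $V$.
\end{lemma}
\begin{proof}
We have $|H|\geq(|V|-1)/k$. Suppose that $H$ preserves a decomposition of $V$ into $t\geq2$ summands. Vectors with different numbers of non-zero components lie in different orbits, so $t\leq k$. A vector in one summand has an orbit of size at most $k|V|^{1/2}$, and so its stabiliser is large. This contradiction shows that $H$ is primitive.

Let $A$ be a maximal abelian normal subgroup of $H$ and let $H_0=C_H(A)$. Then $E=\mathbb{F}_p[A]$ is a field, $A$ is cyclic and $|H:H_0|\leq\log_2|E|$. Put $d=\dim_EV$ and $L=F^*(H_0)$. By the choice of $A$ we have $Z(L)=Z(F(H_0))=A$, and every characteristic abelian subgroup of $F(H_0)$ is central in it. Hence $F(H_0)$ has class at most $2$.

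Since $V$ is a homogeneous $L$-module, $L$ has a faithful absolutely irreducible representation of degree at most $d$. It is a tensor product of representations of $F(H_0)$ and of the components of $H_0$. Therefore $|F(H_0):A|\leq d^2$, and there are at most $\log_2d$ components.

Let $T$ be a component. If $T$ is of Lie type in characteristic $p$, then a Sylow $p$-subgroup of $T$ fixes a non-zero vector, so $|T|$ is bounded. If $T/Z(T)=\A_m$ with $m\geq8$, then $T$ has an elementary abelian subgroup of order $3^{\lfloor m/3\rfloor}$, and a subgroup of index at most $3$ in it fixes a non-zero vector. So $|T|$ is again bounded. If $T$ is of Lie type in another characteristic, then $\log|T/Z(T)|=O(\log^22d)$ by the bounds of Landazuri and Seitz \cite{LS74}.

It follows that $Q=L/A$ is generated by $O(\log2d)$ elements and that $\log|Q|=O(\log^32d)$, with implied constants depending on $k$. Now $H_0/A$ acts faithfully on $L$ and centralises $A$. The elements that also centralise $Q$ form a group of order at most $|\mathrm{Hom}(Q,A)|\leq d^2$. Thus $|H_0:A|\leq d^2|\Aut(Q)|$, and
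\[
(|E|^d-1)/k\leq|H|\leq|E|\log_2|E|\cdot\exp(O(\log^42d)).
\]
As $|V|=|E|^d$ is large, this forces $d=1$.

Hence $H_0=A$, the group $H$ is metacyclic, and $|A|\geq(|E|-1)/(k\log_2|E|)>|E|^{1/2}+1$. If $H$ preserved a non-degenerate form, a generator $a$ of $A$ would be conjugate to $a^{-1}$ in $\GL(V)$. Then $a^{-1}=a^{p^i}$ for some $i\geq0$ with $p^i\leq|E|^{1/2}$, contradicting the bound on $|A|$.
\end{proof}

\begin{lemma}\label{affine}
Let $V$ be an abelian minimal normal subgroup of $X$. Suppose that every $\lambda\in\Irr(V)$ extends to its inertia group $X_\lambda$, and that $\kk(X)-\kk(X/V)\leq k$. If $|X|$ is large, then $|V|$ is large, $X/C_X(V)$ is metacyclic, and $X$ preserves no non-degenerate bilinear form on $V$.
\end{lemma}
\begin{proof}
Clifford theory gives $\kk(X)-\kk(X/V)=\sum_\lambda\kk(X_\lambda/V)$, where $\lambda$ runs over representatives of the orbits of $X$ on $\Irr(V)\setminus\{1\}$. So there are at most $k$ such orbits, and $|X_\lambda:V|$ is bounded by Landau's theorem. Since $|X|\leq|V|^2|X_\lambda:V|$, the order of $V$ is large. Now apply Lemma \ref{linear} to the action on $\Irr(V)$.
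\end{proof}

\section{Quasisimple groups with a character vanishing on few classes}

This section contains the proof of Theorem \ref{quasisimple}. We assume throughout that $|S|$ exceeds a suitable absolute constant. In particular, $S$ is not sporadic and has no exceptional Schur multiplier.

\subsection{Alternating groups}

We use the elementary fact that, for $N\geq2$, there are at least $c\exp(c\sqrt N)$ partitions of $N$ of each sign.

\begin{proof}[\textbf{Proof of Theorem \ref{quasisimple}(1)}]
Suppose first that $\chi$ is a faithful character of $2{\cdot}\A_n$. If an even permutation has two cycles of length $2$, then its two preimages are conjugate in $2{\cdot}\A_n$ \cite[Theorem 3.9]{HH92}, and so $\chi$ vanishes on them. This gives $\exp(c\sqrt n)$ cycle types.

Now let $\chi\in\Irr(\A_n)$ lie under $\chi^\lambda\in\Irr(\SSS_n)$. Apart from at most one cycle type, $\chi$ vanishes on every even permutation on which $\chi^\lambda$ vanishes \cite[Section 2.5]{JK81}. Replacing $\lambda$ by its conjugate if necessary, we assume that $\lambda_1\geq l$, where $l$ is the number of parts of $\lambda$. Put $j=n-\lambda_1\geq1$ and $m=\lfloor n^{2/3}\rfloor$.

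Suppose that $j\geq m$. We claim that some positive integer $t\leq n-m/2+2$ is not a hook length of $\lambda$. If $l\leq m/2$, take $t=\lambda_1+l$. If $l>m/2$, note that every hook except the largest avoids the first row or the first column, and so has length at most $n-l$. Then one of $n-l+1$ and $n-l+2$ will do. By the Murnaghan--Nakayama rule, $\chi^\lambda$ vanishes on every permutation with a $t$-cycle. There are at least $\exp(c\sqrt m)$ even cycle types of this kind.

Suppose that $j<m$, and write $\lambda=(n-j,\mu)$. Expanding the Jacobi--Trudi determinant along its first row gives
\[
\chi^\lambda=\sum_{i=0}^j(-1)^i\,\mathrm{Ind}_{\SSS_{n-j+i}\times\SSS_{j-i}}^{\SSS_n}\bigl(1\times\chi^{\mu/(1^i)}\bigr).
\]
If $\mu\neq(1^j)$, every term vanishes on the permutations whose cycles are all longer than $m$. If $\mu=(1^j)$, take a permutation with one fixed point and all other cycles longer than $m$. Only the terms $i=j$ and $i=j-1$ contribute, and they cancel.

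It remains to count even cycle types on $n$ or $n-1$ points with all parts greater than $m$. Choose $s=\lfloor n/4m\rfloor$ distinct parts in the interval $(m,3m]$. Complete them by one or two parts greater than $3m$, according to the sign required. This gives at least $\binom{2m}{s}\geq2^s$ cycle types, as required.
\end{proof}

\subsection{Groups of Lie type}

We may regard $\chi$ as a character of $\hG=\mathbf{G}^F$, where $\mathbf{G}$ is simple and simply connected. As in \cite{MSW94,MNO00,GM12,LM16,Mad20}, we look for zeros among the regular elements of a few maximal tori. The difference is that we need a whole torus on whose regular elements $\chi$ vanishes. We refer to \cite{Car85} for Deligne--Lusztig theory.

Write $F=q\phi$ on the character group, and let $W$ be the Weyl group. The classes of $F$-stable maximal tori correspond to the $W$-classes in the coset $W\phi$. For $w\in W\phi$, let $T_w$ be the corresponding finite torus and let $R_w(\theta)$, for $\theta\in\Irr(T_w)$, be the Deligne--Lusztig characters. By \cite[7.6]{DL76},
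\begin{equation}\label{regular}
\chi(t)=\sum_{\theta\in\Irr(T_w)}[\chi,R_w(\theta)]\,\theta(t)\qquad\text{for regular }t\in T_w.
\end{equation}
We say that $\chi$ \emph{misses} $w$ if $[\chi,R_w(\theta)]=0$ for all $\theta$. In that case $\chi$ vanishes on all regular elements of $T_w$.

We now fix a subset $\mathcal{W}$ of $W\phi$. In type $A_{n-1}$ we identify $W\phi$ with $\pm\SSS_n$. For the other classical groups we identify it with a set of signed permutations of $n=r$ letters. For classical groups, $\mathcal{W}$ consists of the elements whose underlying permutation has cycle type $(n)$ or $(n-1,1)$. In types $B_n$ and $C_n$ we also require, for cycle type $(n-1,1)$, a negative cycle of length $1$. For exceptional groups, which include ${}^2B_2$ and ${}^3D_4$, we put $\mathcal{W}=W\phi$.

\begin{lemma}\label{tori}
If $\chi$ misses some $w\in\mathcal{W}$, then $\nu^*(\chi)\geq q^{r(1-o(1))}$.
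\end{lemma}
\begin{proof}
We have $|T_w|\geq cq^r$, and we claim that at least a third of the elements of $T_w$ are regular. If $r$ is at most a given constant, then $q\to\infty$ and only $O(q^{r-1})$ elements of $T_w$ are non-regular.

So let $\hG$ be classical with $n\to\infty$. The eigenvalues of $t\in T_w$ on the natural module that belong to the long cycle of $w$ are powers $x^{\pm q^i}$ of one of them. A root involving one of these coordinates is trivial on $t$ only if $x^{q^i\pm1}=1$ for some $1\leq i\leq n/2$, or $x^2=1$, or $x$ is determined by the remaining coordinate. That coordinate takes at most $q+1$ values. Hence these $O(n^2)$ roots account for $O(n^2q^{n/2+1})=o(q^r)$ elements. The only other roots occur in types $B_n$ and $C_n$, and involve just the coordinate of the negative $1$-cycle. This coordinate runs over a group of order $q+1$, or over a subgroup of index $2$ in type $B_n$ with $q$ odd. So these roots are non-trivial on at least half of $T_w$, and the claim follows.

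A class of $\hG$ contains at most $|C_W(w)|=O(r)$ regular elements of $T_w$. The preimage of an $\Aut(S)$-orbit on $S$ is a union of at most $|Z(\hG)||\Out(S)|=q^{o(r)}$ classes. The result follows.
\end{proof}

Suppose that $\chi$ lies in the Lusztig series of a semisimple element $s$ of the dual group, which is of adjoint type. Let $W_s\leq W$ be the Weyl group of the connected centraliser of $s$. The types of the maximal tori containing $s$ lie in a coset $W_sv$, where $v\in W\phi$ normalises $W_s$. If $\chi$ does not miss $w$, then $s$ lies in a torus dual to $T_w$, and so
\begin{equation}\label{meets}
W_sv\text{ contains a $W$-conjugate of }w.
\end{equation}
If $W_s=W$, then $s$ is central, so $s=1$ and $\chi$ is unipotent.

\subsubsection{Classical groups}

\begin{proposition}\label{classical}
Let $\hG$ be classical. If $\chi$ misses no element of $\mathcal{W}$, then $\chi=1$ or $\chi=\St$.
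\end{proposition}
\begin{proof}
We first show that $W_s=W$. All elements of $W_sv$ permute the orbits of $W_s$ on the $n$ letters in the same way. By \eqref{meets} this coset contains an $n$-cycle, so the orbits have equal size. It also contains an element of cycle type $(n-1,1)$, so either $W_s$ is transitive or the orbits are points. The latter is impossible, because two different permutations occur.

In type $A_{n-1}$, a transitive reflection subgroup is $\SSS_n$, and we are done. In the other types, $W_s$ is $W(B_n)$, $W(D_n)$ or a conjugate of $\SSS_n$ in $W(B_n)$. The normaliser of $\SSS_n$ is $\SSS_n\times\{\pm1\}$. In the last case, therefore, $W_sv$ contains only one signed cycle type over $(n-1,1)$, whereas $\mathcal{W}$ contains two. In types $B_n$ and $C_n$ we cannot have $W_s=W(D_n)$, since $\mathcal{W}$ contains both positive and negative $n$-cycles. Hence $W_s=W$ and $\chi$ is unipotent.

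In type $A_{n-1}$, the character $\chi$ is labelled by a partition $\lambda$, and $[\chi,R_w(1)]=\pm\chi^\lambda(w)$. So $\lambda$ has hooks of lengths $n$ and $n-1$. Thus $\lambda$ is $(n)$ or $(1^n)$, and $\chi$ is $1$ or $\St$.

In the other types $\chi$ is labelled by a symbol, whose rows we write as
\[
X=\{\lambda_i-i+\delta:i\geq1\},\qquad Y=\{\mu_i-i:i\geq1\}.
\]
Here $\lambda$ and $\mu$ are partitions and $n=|\lambda|+|\mu|+\lfloor\delta^2/4\rfloor$. The defect $\delta\geq0$ is odd in types $B_n$ and $C_n$, is $0$ modulo $4$ in type $D_n$, and is $2$ modulo $4$ in type ${}^2D_n$. The hooks of the symbol are those of $\lambda$ and $\mu$. A $d$-cohook is an entry $x$ of one row such that $x-d$ is not in the other row.

We use Asai's formula, in the form of the Murnaghan--Nakayama rule of \cite[Section 3]{LM16}. It shows that if $[\chi,R_w(1)]\neq0$ and $w$ has a positive (respectively negative) $d$-cycle, then the symbol has a $d$-hook (respectively $d$-cohook). For a degenerate symbol this applies to the sum of the two characters that it labels.

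In type $D_n$, let $w$ have positive cycles of lengths $n-1$ and $1$. The graph automorphism fixes $R_w(1)$ and interchanges the two characters of a degenerate symbol. Such a symbol has no $(n-1)$-hook, so both characters miss $w$. Hence the symbol of $\chi$ is non-degenerate and has hooks of lengths $n$ and $n-1$. So $\delta=0$ and $\{\lambda,\mu\}$ is $\{(n),\emptyset\}$ or $\{(1^n),\emptyset\}$. These label $1$ and $\St$.

In types $B_n$ and $C_n$ the symbol has an $n$-hook, which forces $\delta=1$. In type ${}^2D_n$ it has an $(n-1)$-hook, which forces $\delta=2$. In both cases one of $\lambda,\mu$ is empty and the other is $(a+1,1^b)$ with $a+b=n-\delta$. If $\mu=\emptyset$, all cohooks have length at most $\max(a+\delta,b-\delta)$. If $\lambda=\emptyset$, they have length at most $\max(b+\delta,a-\delta)$. Since $\mathcal{W}$ contains a negative $n$-cycle, there is an $n$-cohook. Therefore $\mu=\emptyset$ and $b=0$, or $\lambda=\emptyset$ and $a=0$. These are again the symbols of $1$ and $\St$.
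\end{proof}

\subsubsection{Exceptional groups}

\begin{proposition}\label{exceptional}
Let $\hG$ be exceptional. If $\chi$ misses no element of $W\phi$, then $\chi=1$ or $\chi=\St$.
\end{proposition}
\begin{proof}
Consider a coset of a finite reflection group $W'$ in dimension $r$, given by an element of finite order normalising $W'$. By \cite[Theorem 6.2]{Spr74}, the degree of the least common multiple of the characteristic polynomials of its elements is the sum of the degrees of $W'$. This sum is $r$ plus the number of reflections in $W'$. By \eqref{meets}, the cosets $W_sv$ and $W\phi$ have the same characteristic polynomials. Hence $W_s=W$ and $\chi$ is unipotent.

The orthogonality relations give $\sum_{w\in W\phi}[\chi,R_w(1)]^2\leq|W|$. No term is zero, so every term equals $1$. In particular, $\chi$ has multiplicity one in the permutation character on the Borel subgroups. So it corresponds to a linear character of $W^F$.

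There are such characters other than $1$ and $\St$ only in types $G_2$, ${}^3D_4$, $F_4$, ${}^2E_6$ and ${}^2F_4$. Let $\Phi_e$ be the $e$th cyclotomic polynomial. By \cite[Section 13.9]{Car85}, these characters have $\ell$-defect zero for a Zsigmondy prime $\ell\geq7$. This prime divides $\Phi_6(q)$ in type $G_2$, $\Phi_{12}(q^2)$ in type ${}^2F_4$, and $\Phi_{12}(q)$ in the other three types. Choose $w$ with $\ell$ dividing $|T_w|$. At least $6/7$ of the elements of $T_w$ are $\ell$-singular, so one of them, say $t$, is regular. Then $[\chi,R_w(1)]=\chi(t)=0$ by \eqref{regular}, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{quasisimple}(2) and (3)}]
Part (2) follows from Propositions \ref{classical} and \ref{exceptional}, Lemma \ref{tori} and \eqref{FG}.

For (3), recall that $\St$ vanishes on every element that is not semisimple. As $r\to\infty$, the number of Jordan forms of unipotent elements on the natural module tends to infinity, and Jordan forms are preserved by $\Aut(S)$. So we may fix the type and let $q\to\infty$.

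There is a subgroup $A$ of a maximal torus of $\hG$, with $|A|\geq cq$, that centralises a unipotent element $u\neq1$. If the twisted rank is at least $2$, take the centre of a Levi subgroup of twisted rank $1$. As $S\notin\mathcal{S}$, the only other case is $\mathrm{SU}_3(q)$, where a torus of order $q+1$ centralises a long root subgroup. A class of $\hG$ contains at most $|W|$ of the zeros $au$ with $a\in A$. Hence $\nu^*(\St)\geq cq/(|W||Z(\hG)||\Out(S)|)$, which tends to infinity.
\end{proof}

\section{Finite groups with a character vanishing on few classes}

\subsection{Steinberg pairs}

From now on $q=p^f$ is the field size of $S\in\mathcal{S}$. The group $\Out(S)$ is abelian. The group $\Aut(S)$ acts $2$-transitively on the set $\Omega$ of Borel subgroups of $S$, and we write $\pi$ for the permutation character. Then $\pi-1$ extends $\St$.

\begin{proof}[\textbf{Proof of Theorem \ref{count}}]
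Let $Z=Z(G)$ and $\overline{G}=G/Z\leq\Aut(S)$. We have $\chi=\lambda(\pi-1)$ for a linear character $\lambda$ of $G/S$, which must be faithful on $Z$. The derived subgroup of $G/S$ lies in $ZS/S$ and in $\ker\lambda$, so $G/S$ is abelian.

Suppose that $\chi$ is induced from a proper subgroup $H$. Since $\chi_S$ is irreducible, $G=HS$. So $S$ has a proper subgroup of index dividing $\chi(1)$. For $q>11$, however, the least index of a proper subgroup of $S$ is $|\Omega|=\chi(1)+1$. Hence $\chi$ is primitive.

The zeros of $\chi$ are the elements with exactly one fixed point on $\Omega$. Each coset $gS$ is a normal subset of $G$ and maps injectively to $\overline{G}$. So it suffices to count the $\overline{G}$-classes of such elements in each coset of $S$.

Let $\mathbf{X}$ be the algebraic group of adjoint type, and let $F_0$ be the Steinberg endomorphism whose fixed group is $\PGL_2(p)$, ${}^2\mathrm{B}_2(2)$ or ${}^2\mathrm{G}_2(3)$. Put $F=F_0^f$ and $X=\mathbf{X}^F=\Inndiag(S)$, so that $\Aut(S)=X\langle F_0\rangle$. Consider a coset $\sigma X$ with $\sigma\in\langle F_0\rangle$. Raising to a power prime to $|\Aut(S)|$ commutes with conjugation and preserves fixed points. We may therefore assume that $\sigma$ is induced by $F_1=F_0^e$ with $e\mid f$.

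Shintani descent (see \cite{Kaw77} or \cite[Section 2]{FG12}) is a bijection from the $X$-classes in $\sigma X$ to the classes of $\mathbf{X}^{F_1}$. It is defined by conjugating a pair $(xF_1,F)$, by an element of $\mathbf{X}$, to a pair $(F_1,yF)$. Consequently it commutes with $F_0$. Also, the fixed points of $x\sigma$ on $\Omega$ correspond to the $F_1$-stable Borel subgroups normalised by $y$. So the $X$-classes of zeros in $\sigma X$ correspond to the classes of zeros of the Steinberg character of $\mathbf{X}^{F_1}$. These are the classes of $p$-singular elements.

There are $1$, $3$ and $8$ such classes in the three families \cite{Suz62,War66}. In the Suzuki and Ree groups they are distinguished up to inversion by element order, centraliser order and reality. There $F_0$ acts with odd order, so it fixes each class. This proves the formula whenever $S=X$.

Finally, let $S=\PSL_2(q)$ with $q$ odd. The unique $X$-class of zeros in $\sigma X$ contains the map $g\colon z\mapsto z^\sigma+b$, where $b$ has trace $1$ over the fixed field of $\sigma$. This class lies in $\sigma S$. An element of $C_X(g)$ fixes $\infty$, so it has the form $z\mapsto az+d$ with $a^\sigma=a$ and $(a-1)b=d^\sigma-d$. Taking traces gives $a=1$. Thus $C_X(g)\leq S$, and the class splits into two $S$-classes interchanged by $X$. Conjugation by $F_0$ replaces $b$ by another element of trace $1$, and the resulting map is conjugate to $g$ by a translation. So the stabiliser of each of the two classes is $\PSigL_2(q)$.

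If $\overline{G}\leq\PSigL_2(q)$, every coset of $S$ therefore contributes two classes. Otherwise half of the cosets contribute one class each, and the others contribute none.
\end{proof}

\subsection{Primitive characters}

Compare the next result with the reduction for $k=1$ in \cite[Section 3]{Mad19}.

\begin{proposition}\label{primitive}
Let $\chi\in\Irr(G)$ be non-linear, faithful and primitive, with $\nu(\chi)\leq k$. If $|G|$ is large, then $(G,\chi)$ is a Steinberg pair whose socle has index at most $2k$.
\end{proposition}
\begin{proof}
Let $Z=Z(G)$ and write $\chi_Z=\chi(1)\zeta$. The group $Z$ is cyclic and contains every abelian normal subgroup of $G$. The restriction of $\chi$ to every normal subgroup is homogeneous. The zeros of $\chi$ include a coset of $Z$, and every class has size at most $|G:Z|$. So $|Z|\leq k|G:Z|$, and $|G:Z|$ is large.

Suppose that $G/Z$ has an abelian minimal normal subgroup $V=M/Z$. Then $M$ is non-abelian and $Z(M)=Z$. The commutator map gives a non-degenerate $G$-invariant form on $V$, and there is a unique $\theta\in\Irr(M|\zeta)$. If $g$ is conjugate to $gz$ with $1\neq z\in Z$, then $\chi(g)=0$. Applying both parts of Lemma \ref{gallagher}, we get
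\[
k\geq\kk(G/Z)-|\Irr(G|\zeta)|=\kk(G/Z)-|\Irr(G|\theta)|\geq\kk(G/Z)-\kk(G/M).
\]
Every character of $V$ has the form $x\mapsto\zeta([x,m])$ with $m\in M$. Its inertia group is the stabiliser of $mZ$, and the same formula extends it to that group. Lemma \ref{affine} now shows that there is no invariant non-degenerate form on $V$, a contradiction.

Hence $F(G)=Z$. Let $T_1,\dots,T_n$ be the components of $G$, let $E$ be their product and let $S_i=T_i/Z(T_i)$. Then $C_G(E)=Z$, and $G/Z$ embeds in $\Aut(S_1\times\dots\times S_n)$. The irreducible constituent of $\chi_E$ is a product of faithful non-linear characters $\theta_i\in\Irr(T_i)$.

Let $x\in T_i$ be a zero of $\theta_i$. Then $\chi(xy)=0$ for every $y$ in the product of the other components. For an element of $E$, the multiset of automorphism classes of its coordinates in the groups $S_j$ is invariant under conjugation in $G$. By varying $y$ we see that $n\leq k$, and that $S_j$ has at most $k$ automorphism classes for each $j\neq i$. If $n\geq2$, then every $|S_j|$ is bounded by Lemma \ref{cosets}(a), and so is $|G:Z|$. Therefore $n=1$ and $|S_1|$ is large.

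Now $\nu^*(\theta_1)\leq k$. By Theorem \ref{quasisimple}, we have $S_1\in\mathcal{S}$ and $\theta_1=\St$. Since $\theta_1$ is faithful, $E=S_1$. Thus $\chi=\beta(\pi-1)$ for some $\beta\in\Irr(G/E)$. The group $G/E$ is a central extension of an abelian group, so $\beta$ is monomial. As $\chi$ is primitive, $\beta$ is linear. Hence $(G,\chi)$ is a Steinberg pair, and $|G:E|\leq2k$ by Theorem \ref{count}.
\end{proof}

\subsection{Groups with a large composition factor}

To remove primitivity and faithfulness we need two more results. The first concerns permutation groups.

\begin{lemma}\label{derangements}
Let $X$ be a primitive permutation group with at most $k$ classes of derangements. If $|X|$ is large, then $X$ is solvable and has a large elementary abelian regular normal subgroup.
\end{lemma}
\begin{proof}
Suppose that the socle $M=T_1\times\dots\times T_n$ is non-abelian, with each $T_i\cong T$. By Theorem \ref{btv} we have $n\geq2$. Let $M_\omega$ be a point stabiliser in the transitive group $M$.

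If $M_\omega$ projects onto a proper subgroup of some factor, say $T_1$, choose $t\in T_1$ outside all conjugates of that subgroup. Then every element of $M$ with first coordinate $t$ is a derangement. Otherwise $M_\omega$ is a product of diagonal subgroups, and we may assume that it projects onto a diagonal subgroup of $T_1\times T_2$. Then every element with non-trivial first coordinate and trivial second coordinate is a derangement.

In both cases, comparing the multisets of automorphism classes of coordinates shows that $n\leq k+1$ and that $T$ has at most $k+1$ automorphism classes. So $|M|$ is bounded by Lemma \ref{cosets}(a), and hence so is $|X|$. This is a contradiction.

Thus $X=V\rtimes H$ is affine. The classes that are not derangements correspond to the classes of $H$, so $\kk(X)-\kk(X/V)\leq k$. Every character of $V$ extends to its inertia group, because the extension splits. The result follows from Lemma \ref{affine}.
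\end{proof}

\begin{proposition}\label{kernel}
Let $N<P$ be normal subgroups of $G$ such that $V=P/N$ is an elementary abelian $p$-group and $P\setminus N$ is a union of at most $k$ classes of $G$. If $|V|$ is large, then the non-abelian composition factors of $N$ have bounded order.
\end{proposition}
\begin{proof}
We may assume that $k\geq5$. Suppose that $T$ is a large non-abelian composition factor of $N$. Passing to a quotient, we may assume that $N$ contains a minimal normal subgroup $L=T_1\times\dots\times T_n$ of $G$ with each $T_i\cong T$. Let $\Sigma=\{T_1,\dots,T_n\}$.

If $x\in G$ has a cycle of length $l$ on $\Sigma$, then $x^l$ induces an automorphism $\alpha$ on a factor in that cycle. The class of $\alpha$ in $\Aut(T)$ depends only on the cycle. The multiset of these classes, taken over all cycles, depends only on the class of $x$. As $x$ varies in its coset $xL$, the automorphisms $\alpha$ vary independently over their cosets $\alpha T$.

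By Lemma \ref{cosets}(b) there are at least two choices of class for each cycle. So $s$ cycles give at least $s+1$ multisets, as we see by ordering the classes and raising one entry at a time. Together with Lemma \ref{cosets}(a), this shows that for every $x\in P\setminus N$:
\begin{itemize}
\item[(i)] $x$ has fewer than $k$ cycles on $\Sigma$;
\item[(ii)] none of the automorphisms $\alpha$ attached to $x$ lies in $\Inndiag(T)$.
\end{itemize}
We shall find an element that violates (ii).

Let $R$ be a Sylow $p$-subgroup of $P$ and let $D=N_G(R)$. Then $P=RN$ and $G=PD$, so $D$ has at most $k+1$ orbits on $V$. By (i), $R$ has fewer than $k$ orbits on $\Sigma$. We now choose a subgroup $D_1$ of bounded index in $D$ and a $D_1$-invariant subset $\Sigma_1$ of $\Sigma$.

If $p\geq k$, let $\Sigma_1$ be an orbit of $R$ and let $D_1$ be its stabiliser in $D$. An element of $R$ that is intransitive on $\Sigma_1$ has at least $p$ cycles on it. So by (i), every element of $R\setminus N$ is transitive on $\Sigma_1$.

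If $p<k$, we claim that $n<k^2$. Otherwise $R$ has an orbit of length at least $k$, and this orbit has a system of at least $k$ and fewer than $k^2$ blocks. The kernel of $R$ on the blocks has bounded index. Since $|V|$ is large, this kernel contains an element outside $N$, contrary to (i). This proves the claim. Let $\Sigma_1=\{T_1\}$, and let $D_1$ be a subgroup of index at most $2$ in $N_D(T_1)$ with abelian image in $\Aut(T)/\Inndiag(T)$.

In both cases put $R_1=R\cap D_1$. The image of $R_1$ in $V$ has bounded index, and $D_1$ has boundedly many orbits on $V$. So $D_1$ does not centralise this image, and there is an element $x\in[R_1,D_1]\setminus N$. Then $x\in R\cap D_1'$, and $\Sigma_1$ is a cycle of $x$. Let $\alpha$ be the corresponding automorphism, which is a $p$-element.

If $p<k$, then $\alpha\in\Inndiag(T)$ by the choice of $D_1$. If $p\geq k$, consider the action $D_1\to\Aut(T)\wr\mathrm{Sym}(\Sigma_1)$. Taking the product of the coordinates gives a homomorphism from $D_1$ to the abelianisation of $\Aut(T)/\Inndiag(T)$. It sends $x$ to the image of $\alpha$, and this image is trivial because $x\in D_1'$. The derived subgroup of $\Aut(T)/\Inndiag(T)$ has order at most $3$, and $p\geq5$. So again $\alpha\in\Inndiag(T)$, contradicting (ii).
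\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
As a character of $G/K$, $\chi$ also vanishes on at most $k$ classes. Suppose first that (a) holds. By Proposition \ref{primitive}, $(G/K,\chi)$ is a Steinberg pair whose socle $S$ has index at most $2k$. In particular, $q$ is large.

Let $B$ be the stabiliser in $G$ of a point $\omega\in\Omega$, and let $U$ be the Sylow $p$-subgroup of $S$ that fixes $\omega$. Let $P$ and $N$ be the preimages in $G$ of $U$ and of its Frattini subgroup. These are normal in $B$, and $P/N$ is elementary abelian of order $q$. Each element of $P\setminus N$ has $\omega$ as its only fixed point, so it is a zero of $\chi$. For the same reason, two such elements that are conjugate in $G$ are conjugate in $B$. Proposition \ref{kernel}, applied to $B$, shows that the non-abelian composition factors of $K\leq N$ have bounded order. This proves the theorem under hypothesis (a).

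Now suppose that (b) holds. We claim that $\chi$ does not vanish identically on a coset of a normal subgroup $N$ of bounded index. Otherwise some class of $G$ has at least $|N|/k$ elements, so some centraliser has order at most $k|G:N|$. Theorem \ref{hartley} then bounds the non-abelian composition factors of $G$, contrary to (b). In particular, $|G:K|$ is large.

Suppose that $\chi$ is induced from a maximal subgroup $H$. Let $N$ be the core of $H$, and let $X=G/N$ act on the cosets of $H$. Then $\chi$ vanishes on every coset of $N$ that is a derangement in $X$. So $X$ has at most $k$ classes of derangements, and $|X|$ is large by the claim. By Lemma \ref{derangements}, $X$ is solvable and has a large elementary abelian regular normal subgroup $P/N$. The set $P\setminus N$ consists of zeros of $\chi$. By Proposition \ref{kernel}, the non-abelian composition factors of $N$, and hence of $G$, have bounded order. This contradicts (b).

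Therefore $\chi$ is primitive and $|G:K|$ is large, and the first part of the proof applies.
\end{proof}

\begin{proof}[\textbf{Proofs of Corollaries \ref{classification} and \ref{burnside}}]
If $(G,\chi)$ is a Steinberg pair with socle $S$, then $Z(G)$ is cyclic, and $G/S$ is abelian by the proof of Theorem \ref{count}. Conversely, suppose that $S\in\mathcal{S}$ is normal in $G$, that $C_G(S)=Z(G)$ is cyclic and that $G/S$ is abelian. Extend a faithful linear character of $Z(G)$ to a linear character $\lambda$ of $G/S$. Then $(G,\lambda(\pi-1))$ is a Steinberg pair. Corollary \ref{classification} now follows from Theorems \ref{main} and \ref{count}. Corollary \ref{burnside} follows from Theorem \ref{main}, because the degree of a Steinberg character is a prime power.
\end{proof}

\end{document}
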